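# The omega meson in nuclear matter: finite energy sum rules without a spectral ansatz or a free four-quark parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rule analyses of the omega meson in cold nuclear matter depend on an ansatz for the spectrum and on a parameter $\kappa$ for the density dependence of a four-quark condensate. Both are removed here, the second at leading order in the inverse number of colors $1/N_c$. It is shown that the large-$N_c$ value of $\kappa$ is not 1, contrary to an earlier claim. Nucleon and $\Delta$ intermediate states contribute at leading order, and $\kappa$ is fixed by integrals over nucleon form factors. Dipole form factors give values between $-0.2$ and $0.3$. For every non-negative spectral function the sum rules then force the continuum threshold and the spectral centroid upwards, with a single narrow peak as the extreme case. Finally, strict vector meson dominance is analyzed for an arbitrary causal self-energy. It is impossible if $\kappa$ lies below an explicit critical value, and it can be realized at low density if $\kappa$ lies above it. The large-$N_c$ result is well below the critical value.

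## I. Introduction

QCD sum rules [1] relate integrals over a hadronic spectrum to quark and gluon condensates. In nuclear matter they connect the modification of a vector meson to the modification of the QCD ground state [2,3]. The $\omega$ meson is a special case because its Landau damping term is large and pushes spectral strength upwards [4]. Experiment, on the other hand, finds a weakly attractive and strongly absorptive $\omega$-nucleus potential [5].

Steinmüller and Leupold [6] studied this channel with weighted finite energy sum rules. For one-peak and two-peak spectra they obtained correlations between masses, widths and strengths. They found an upward shift unless $\kappa$ is very large, and they argued that strict vector meson dominance (VMD) fails. We go beyond that analysis and later work in three respects.

*(i) The four-quark condensate.* Factorization corresponds to $\kappa=1$, and this value was argued to become exact at large $N_c$ [7]. In practice $\kappa$ is left free or is fitted. It is varied from 0 to 10 in [6], and values of at least 3 to 4 have been inferred from $\omega$ and $\rho$ spectra [8,9]. Corrections to factorization have been calculated in quark models [10,11]. It is also known that factorization can conflict with the chiral behavior of the pion cloud [12]. We identify a leading-order term that is missing in [7] and obtain a model-independent large-$N_c$ formula for $\kappa$, Eq. (15).

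*(ii) The spectral shape.* The centroid and variance of a spectrum have been related to finite energy sum rules in [9,13,14]. Positivity bounds on spectral functions belong to the classical moment problem (see e.g. [15]). We use these ideas to find the extremal $\omega$ spectrum among all shapes, without expanding the hadronic side in the density.

*(iii) Vector meson dominance.* The argument of [6] rests on a particular line shape. Leupold [16] treated a general $\omega N$ amplitude at first order in the density. He showed that under VMD the first weighted sum rule constrains only the absorptive part above the continuum threshold, and he interpreted this as a breakdown of the method. An actual contradiction arises there only if that absorptive part is dropped. We keep it and obtain a sharp criterion for compatibility.

Section II sets up the sum rules. Section III evaluates the four-quark condensate, using the standard large-$N_c$ counting rules. Section IV treats the hadronic side, and its inequalities do not depend on the large-$N_c$ limit. Section V summarizes the results and their limitations. Algebraic details are given in the appendix.

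## II. QCD sum rules

We consider the correlator $R(s)$ of the current $j_\mu=\frac12(\bar u\gamma_\mu u+\bar d\gamma_\mu d)$, at rest in matter of density $\rho_N$. Normalization and operator content are those of [6]. The spectrum is written as

$$
\frac1\pi\,{\rm Im}R(s)\,ds=L\,\delta(s)\,ds+d\nu(s)+C\,\Theta(s-s_*)\,ds ,
\qquad L=\frac{9\rho_N}{4m_N},\quad C=\frac{1+\alpha_s/\pi}{8\pi^2}.
\tag{1}
$$

Here $s_*$ is the in-medium continuum threshold, and $\nu$ is an arbitrary non-negative measure on $[0,s_*]$. In vacuum, $s_*=s_0$ and $\nu$ is a narrow peak of weight $Z_0=2F_\pi^2$ at $s=M^2$, where $M\equiv M_\omega$.

The Landau weight $L$ is usually derived at low density, but it can be used more widely. By Mazur's inequality, momentum conservation bounds the zero-frequency weight of the baryon current from below by $\rho_N^2/(\epsilon+p)$, with energy density $\epsilon$ and pressure $p$ [17]. At zero temperature $\epsilon+p=\mu_B\rho_N$. Since $j_\mu$ is $3/2$ times the baryon current, the weight at $s=0$ is at least $9\rho_N/(4\mu_B)$. This is at least $L$ whenever $\mu_B\le m_N$, as at saturation, and we count any excess as part of $\nu$. For $\mu_B>m_N$, replace $m_N$ by $\mu_B$ in $L$.

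The Borel sum rule reads

$$
\frac1\pi\int ds\,{\rm Im}R(s)\,e^{-s/{\cal M}^2}=C{\cal M}^2+\frac{C_2}{{\cal M}^2}+\frac{C_3}{{\cal M}^4}+\dots
\tag{2}
$$

We insert (1), compare powers of $1/{\cal M}^2$ and subtract the corresponding vacuum relations. For every polynomial $w$ of degree at most two this gives

$$
\int w\,d\nu+L\,w(0)-Z_0\,w(M^2)=C\int_{s_0}^{s_*}\!w\,ds-w'(0)\,\delta C_2+w''(0)\,\delta C_3 ,
\tag{3}
$$

where $\delta C_n$ is the in-medium change of $C_n$. The weighted sum rules of [6] are the terms of first order in $\rho_N$ for $w=s_0-s$ and $w=(s_0-s)^2$.

In the linear-density approximation $\delta C_n=c_n\rho_N$, with [6]

$$
c_2=\frac{m_Na_2}{4}+\frac{\sigma_N}{2}-\frac{m_N^{(0)}}{27},\qquad
c_3=\frac{14}{81}\pi\alpha_s I_0\,\kappa-\frac5{24}m_N^3a_4,\qquad
I_0=\frac{2F_\pi^2M_\pi^2\sigma_N}{m_q^2}.
\tag{4}
$$

Here $a_2$ and $a_4$ are moments of parton distributions, $\sigma_N$ is the sigma term, and $m_N^{(0)}$ is the nucleon mass in the chiral limit. The four-quark parameter is

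$$
\kappa=\frac{\langle N|{\cal O}_4^V|N\rangle}{2\langle\bar qq\rangle_{\rm vac}\langle N|\bar qq|N\rangle}
=-\frac{4}{I_0}\,\langle N|{\cal O}_4^V|N\rangle ,
\tag{5}
$$

where $\bar qq$ refers to one flavor and ${\cal O}_4^V$ is given in (A1).

It is convenient to take moments about the vacuum mass, $n_j=\int(s-M^2)^j\,d\nu$. With $y=s_*-M^2$ and $y_0=s_0-M^2$, Eq. (3) becomes

$$
\begin{aligned}
n_0&=Z_0-L+C\,(y-y_0),\\
n_1&=X_1+\tfrac12C\,(y^2-y_0^2),\\
n_2&=-X_2+\tfrac13C\,(y^3-y_0^3),
\end{aligned}
\tag{6}
$$

where

$$
X_1=LM^2-\delta C_2,\qquad X_2=LM^4-2M^2\,\delta C_2-2\,\delta C_3 .
\tag{7}
$$

These equations hold for any density dependence of the condensates. The sign of $X_2$ will decide everything in Sec. IV. With (4), $X_2>0$ is equivalent to

$$
\kappa<\kappa_c:=\frac{\dfrac{9M^4}{8m_N}-M^2c_2+\dfrac5{24}m_N^3a_4}{\dfrac{14}{81}\pi\alpha_sI_0}.
\tag{8}
$$

The critical value $\kappa_c$ does not depend on $s_0$.

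We use the two parameter sets of Table I. Set I is that of [6]. Set II takes a quark mass appropriate to a scale of 1 GeV, the values of $\alpha_s$ and $a_2$ from [9], and the sigma term of [18]. Each of these changes lowers $\kappa_c$.

| | $m_q$ | $\sigma_N$ | $\alpha_s$ | $a_2$ | $c_2$ | $I_0$ | $\kappa_c$ |
|---|---|---|---|---|---|---|---|
| Set I | 6 MeV | 45 MeV | 0.36 | 0.90 | 0.206 GeV | 0.418 GeV³ | 4.21 |
| Set II | 4.6 MeV | 59 MeV | 0.50 | 1.24 | 0.293 GeV | 0.933 GeV³ | 1.15 |

*Table I. Input and critical values. Both sets use $m_N=940$ MeV, $m_N^{(0)}=750$ MeV, $M=783$ MeV, $F_\pi=92.4$ MeV, $M_\pi=140$ MeV, $a_4=0.12$, $s_0=1.33$ GeV² and the normal density $\rho_0=0.17$ fm⁻³.*

For Set II the factorized value $\kappa=1$ is almost critical. A calculation of $\kappa$ is therefore needed.

## III. The four-quark condensate

### A. Why factorization fails

Let $q=(u,d)$ and $\tau_\alpha=(1,\tau_a)$, and define the color-singlet bilinears

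$$
S_\alpha=\bar q\tau_\alpha q,\quad P_\alpha=\bar q\,i\gamma_5\tau_\alpha q,\quad
V^\mu_\alpha=\bar q\gamma^\mu\tau_\alpha q,\quad A^\mu_\alpha=\bar q\gamma^\mu\gamma_5\tau_\alpha q .
$$

The Fierz transformation in the appendix gives, at leading order in $1/N_c$,

$$
{\cal O}_4^V=\frac14\sum_{\alpha=0}^3\Big[S_\alpha^2+P_\alpha^2+\frac{11}{14}\big(V_\alpha^\mu V_{\alpha\mu}+A_\alpha^\mu A_{\alpha\mu}\big)\Big].
\tag{9}
$$

We therefore need $\langle N|\Phi^2|N\rangle$ for a Hermitian bilinear $\Phi$. Its disconnected part, $2\langle\Phi\rangle_{\rm vac}\langle N|\Phi|N\rangle$, is $O(N_c^2)$ and gives $\kappa=1$. Its connected part is the integral of a forward amplitude,

$$
\langle N|\Phi^2|N\rangle_{\rm conn}=\int\frac{dk_0\,d^3k}{(2\pi)^4}\,{\cal T}(k_0,\mathbf k),\qquad
{\cal T}=\int d^4x\,e^{ikx}\langle N|T\,\Phi(x)\Phi(0)|N\rangle_{\rm conn}.
\tag{10}
$$

We use the standard counting rules [19–21], at fixed $M_\pi$ and fixed renormalization scale:

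- A bilinear is $\sqrt{N_c}$ times a meson field, and meson-baryon amplitudes at energies of order one are $O(1)$. Hence ${\cal T}=O(N_c)$ at fixed $k_0\neq0$.
- The ground-state baryons $B=N,\Delta,\dots$ form a band with splittings $O(1/N_c)$. Within the band, the matrix elements $\Phi_B(\mathbf k)=\langle B(\mathbf k)|\Phi|N\rangle$ can be $O(N_c)$.
- All other states that a non-strange bilinear can reach are separated from the band by a gap of order one.

In [7] the first rule is used to conclude that (10) is $O(N_c)$. However, the integral includes $k_0=0$, where the band produces poles. After averaging over spin and isospin, the direct and crossed pole terms combine to

$$
{\cal T}=\sum_B|\Phi_B(\mathbf k)|^2\,\frac{2i\delta_B}{k_0^2-\delta_B^2+i0}+O(N_c),\qquad
\delta_B=m_B-m_N+\frac{\mathbf k^2}{2m_B}=O(1/N_c).
\tag{11}
$$

At fixed $k_0\ne0$ the pole term is indeed $O(N_c^2\delta_B)=O(N_c)$. But

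$$
\int\frac{dk_0}{2\pi}\,\frac{2i\delta_B}{k_0^2-\delta_B^2+i0}=1
$$

for every $\delta_B>0$. The suppression is therefore lost on integration, and

$$
\langle N|\Phi^2|N\rangle=2\langle\Phi\rangle_{\rm vac}\langle N|\Phi|N\rangle
+\sum_B\int_k|\Phi_B(\mathbf k)|^2+O(N_c),\qquad \int_k\equiv\int\frac{d^3k}{(2\pi)^3}.
\tag{12}
$$

Both explicit terms are $O(N_c^2)$.

The soliton picture gives the same result. There $\Phi$ is a classical field $\varphi_{\rm vac}+\delta\varphi(\mathbf x)$, and (12) is $\int d^3x\,[2\varphi_{\rm vac}\,\delta\varphi+\delta\varphi^2]$. Factorization omits $\delta\varphi^2$, although $\delta\varphi$ and $\varphi_{\rm vac}$ are of the same order inside a baryon.

### B. Reduction to nucleon form factors

The matrix elements of order $N_c$ are those in which the bilinear acts on the baryon as a spin-isospin singlet or as $\sigma^j\tau_a$ [21]. In the static limit, with $k=|\mathbf k|$, the corresponding nucleon matrix elements are

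$$
\begin{aligned}
S_0&\to\sigma(k)/m_q, &\qquad V_0^0&\to N_c\,G_E(k),\\
\mathbf V_a&\to i\tau_a\,(\boldsymbol\sigma\times\mathbf k)\,\frac{G_M(k)}{2m_N}, &
\mathbf A_a&\to\tau_a\big[G_A(k)\,\boldsymbol\sigma_T+G_L(k)\,\boldsymbol\sigma_L\big],\\
P_a&\to i\tau_a\,(\boldsymbol\sigma\cdot\mathbf k)\,\frac{G_L(k)}{2m_q}. &&
\end{aligned}
\tag{13}
$$

Here $\sigma(k)$ is the scalar form factor, with $\sigma(0)=\sigma_N$. The form factor $G_E$ is the isoscalar electric one, with $G_E(0)=1$, and $G_M$ is the isovector magnetic one, with $G_M(0)=\mu_p-\mu_n$. The labels $T$ and $L$ denote components transverse and longitudinal to $\mathbf k$. The last line follows, up to an irrelevant sign convention, from the Ward identity $\partial_\mu A^\mu_a=2m_qP_a$.

For the two isoscalar operators only $B=N$ contributes to (12). The isovector operators are linear in a rotation matrix $U^{ja}$, the collective coordinate of the band, whose nucleon matrix element is $-\sigma^j\tau_a/3$ [20]. An operator with nucleon matrix element $f_j\sigma^j\tau_a$ thus equals $-3f_jU^{ja}$ on the band. Orthogonality of $U$ gives

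$$
\sum_a\sum_B|\Phi_{a,B}|^2=9\sum_j|f_j|^2 .
$$

One third of this sum comes from the nucleon and two thirds from the $\Delta$.

The connected contributions to (9) are therefore given by six non-negative integrals:

$$
\begin{aligned}
I_S&=\int_k\frac{\sigma^2}{m_q^2}, & I_P&=\frac{9}{4m_q^2}\int_kk^2G_L^2, & I_E&=N_c^2\int_kG_E^2,\\
I_M&=\frac{9}{2m_N^2}\int_kk^2G_M^2, & I_T&=18\int_kG_A^2, & I_L&=9\int_kG_L^2 .
\end{aligned}
\tag{14}
$$

The last three come from spatial components of currents and enter (9) with a minus sign. The disconnected term of $S_0^2$ is $-I_0$. Inserting everything into (5), we find

$$
\boxed{\;\kappa=1-\frac{I_S+I_P}{I_0}+\frac{11}{14}\,\frac{I_M+I_T+I_L-I_E}{I_0}+O(1/N_c).\;}
\tag{15}
$$

Dropping $I_S$ and $I_P$ gives a leading-order upper bound, in which only vector and axial form factors appear besides $I_0$:

$$
\kappa\le1+\frac{11}{14}\,\frac{I_M+I_T+I_L-I_E}{I_0}.
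\tag{16}
$$

Chiral symmetry provides an independent check of (15). The operator ${\cal O}_4^V$ is built from flavor-singlet currents and is invariant under $SU(2)_L\times SU(2)_R$. It couples to soft pions only through derivatives or quark masses, so its nucleon matrix element has no term linear in $M_\pi$.

The sigma term, however, contains $-27g_A^2M_\pi^3/(64\pi F_\pi^2)$ at large $N_c$, which is three times the usual coefficient [22]. Consequently

$$
I_0\supset-\frac{27g_A^2}{32\pi}\,\frac{M_\pi^4}{m_q^2}\,M_\pi ,
\tag{17}
$$

where $M_\pi^4/m_q^2$ is finite in the chiral limit. The value $\kappa=1$ would leave this term uncancelled. Now $G_L$ has the pion pole $g_AM_\pi^2/(M_\pi^2+k^2)$, and the non-analytic part of $\int_kk^2/(k^2+M_\pi^2)^2$ is $-3M_\pi/(8\pi)$. Hence $I_P$ contains exactly the term (17), which cancels in $\langle N|{\cal O}_4^V|N\rangle\propto I_P-I_0+\dots$. This confirms the sign and the normalization of $I_P$.

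### C. Numerical values

For $N_c=3$ we insert dipole form factors $G(0)/(1+k^2/\Lambda^2)^2$ with the following parameters:

- For $G_E$ and $G_M$ we take $\Lambda_V^2=0.71$ GeV² and $G_M(0)=4.706$.
- For $\sigma$ we take $\Lambda_S=0.66$ GeV, which corresponds to a squared scalar radius of about 1.1 fm².
- For $G_A$ we take $g_A=1.27$ and $\Lambda_A=1.0$ or $1.3$ GeV.

For $G_L$ we use pion-pole dominance, $G_L=G_AM_\pi^2/(M_\pi^2+k^2)$. The integrals are given in closed form in the appendix. In units of GeV³, $I_E=0.027$, $I_M=0.238$ and $I_L<0.002$, while $I_T=0.144$ or $0.317$ for the two values of $\Lambda_A$. The remaining results are in Table II.

| | $\Lambda_A$ [GeV] | $I_S$ [GeV³] | $I_P$ [GeV³] | $\kappa$, Eq. (15) | bound (16) | $\kappa_{\rm test}$ | $\kappa_c$ |
|---|---|---|---|---|---|---|---|
| Set I | 1.0 | 0.080 | 0.514 | 0.25 | 1.67 | 1.26 | 4.21 |
| Set I | 1.3 | 0.080 | 0.767 | −0.03 | 2.00 | 1.38 | 4.21 |
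| Set II | 1.0 | 0.235 | 0.875 | 0.11 | 1.30 | 0.99 | 1.15 |
| Set II | 1.3 | 0.235 | 1.305 | −0.20 | 1.45 | 0.98 | 1.15 |

*Table II. The four-quark parameter at leading order in $1/N_c$.*

The scalar and pseudoscalar terms outweigh the vector and axial ones, and $\kappa$ comes out close to zero. For Set I, the bound (16) alone establishes $\kappa<\kappa_c$.

The column $\kappa_{\rm test}$ is a deliberately unfavorable variation. It omits $I_S$, keeps only the nucleon third of $I_P$, and retains all terms that raise $\kappa$ in full. The result still lies below $\kappa_c$ for both sets.

## IV. Hadronic spectra

### A. Warm-up: one narrow peak at low density

For a single narrow peak $n_2=O(\rho_N^2)$. The last equation of (6) then gives $y-y_0=X_2/(Cy_0^2)$ at first order. The other two give the changes of the squared mass and of the strength:

$$
\delta M^2=\frac1{Z_0}\Big(X_1+\frac{X_2}{y_0}\Big),\qquad \delta Z=\frac{X_2}{y_0^2}-L .
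\tag{18}
$$

This is the narrow-peak solution of [6] in closed form.

The vacuum threshold enters only in terms proportional to $X_2$. Both quantities are therefore independent of $s_0$ precisely at $\kappa=\kappa_c$. Such a point was noticed at $\kappa\approx4$ in [6] and regarded as accidental. We show in Sec. IV D that it is the boundary of validity of VMD.

### B. Arbitrary shape

Now let $\nu$ be any non-negative measure, and let $X_2>0$. Since $n_2\ge0$, Eq. (6) gives

$$
y\ \ge\ y_1:=\big(y_0^3+3X_2/C\big)^{1/3}\ >\ y_0 .
\tag{19}
$$

The continuum threshold must rise, whatever the spectral shape.

Next we consider the centroid $\bar m^2=M^2+f$ and the variance $v$ of $\nu$. By (6) both are functions of $y$ alone:

$$
f=\frac{n_1}{n_0},\qquad n_0v=n_2-\frac{n_1^2}{n_0}.
$$

We assume $0<X_1<y_0(Z_0-L)$, which holds up to about $3\rho_0$ for our input. For $y\ge y_0$ we then have $n_0>0$. We also have $y>f$, because $yn_0-n_1$ is positive at $y_0$ and has derivative $n_0$. Differentiating (6) gives

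$$
\frac{df}{dy}=\frac{C\,(y-f)}{n_0}>0,\qquad \frac{d(n_0v)}{dy}=C\,(y-f)^2>0 .
\tag{20}
$$

At $y=y_0$ the function $n_0v$ equals $-X_2-X_1^2/n_0<0$. For large $y$ it grows like $Cy^3/12$. It therefore has exactly one zero $y_{\min}$ above $y_0$, and $y_{\min}\ge y_1$. Positivity requires $y\ge y_{\min}$. Equality means $v=0$, and it is attained by a single narrow peak at $M^2+f(y_{\min})$.

Thus, *among all spectra that satisfy the sum rules, the single narrow peak has the lowest threshold, the lowest strength and the lowest centroid.* In particular,

$$
\bar m^2-M^2\ \ge\ f(y_{\min})\ \ge\ \frac{X_1+\frac12C\,(y_1^2-y_0^2)}{Z_0-L+C\,(y_1-y_0)}\ >\ \frac{X_1}{Z_0-L}\ >\ 0 .
\tag{21}
$$

At $\rho_0$, even the weakest of these bounds, $X_1/(Z_0-L)$, gives $\bar m>850$ MeV. It holds for every $\kappa<\kappa_c$ and for both sets. The stronger bounds for $\kappa\le0.3$ are listed in Table III.

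By (20), the centroid and $n_0v$ determine each other uniquely. This is a mass-width correlation valid for all shapes. At first order in the density it reads

$$
\bar m^2=M^2+\frac1{Z_0}\Big(X_1+\frac{X_2}{y_0}\Big)+\frac{v}{y_0}.
\tag{22}
$$

It applies to a broadened peak and to a resonance-hole branch alike, which are the two cases treated separately in [6].

### C. A peak that does not move up

The centroid is not the peak position, so (21) does not contradict an attractive potential. It does constrain what must accompany such a peak.

Write $\nu=\nu_p+\nu_r$ with non-negative parts, where the peak $\nu_p$ has any shape and a centroid at or below $M^2$. We use the weight

$$
w=(s-M^2)(s_*-s)=y\,(s-M^2)-(s-M^2)^2 .
$$

The second form shows that $\int w\,d\nu_p\le0$. Moreover, $w\le0$ below $M^2$, and $w\le y^2/4$ everywhere. Let $Z_r$ be the weight of $\nu_r$ above $M^2$. Then $yn_1-n_2\le Z_r\,y^2/4$, and (6) gives

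$$
Z_r\ \ge\ 4\left[\frac{Cy}{6}-\frac{\frac12Cy_0^2-X_1}{y}+\frac{X_2+\frac13Cy_0^3}{y^2}\right].
\tag{23}
$$

At $\rho_0$ we have $\frac12Cy_0^2>X_1$. The right-hand side then has a single minimum for $y>0$, at the root of

$$
\tfrac16Cy^3+\big(\tfrac12Cy_0^2-X_1\big)\,y=2X_2+\tfrac23Cy_0^3 .
$$

For $\kappa=0.3$ the root is $y=1.08$ GeV² in Set I and $y=1.00$ GeV² in Set II. Inserting it into (23) gives a bound that is independent of $s_*$. Note that $Z_r$ includes any strength between $s_0$ and $s_*$.

| | $X_2/\rho_N$ [GeV³] | $s_*$ [GeV²] | $\bar m$ [MeV] | $Z_r/Z_0$ | $(n_0+L)/Z_0$ |
|---|---|---|---|---|---|
| Set I | 0.639 | 1.43 | 889 | 0.68 | 1.08 |
| Set II | 0.429 | 1.39 | 875 | 0.60 | 1.05 |

*Table III. Lower bounds at $\rho_N=\rho_0$ for $\kappa\le0.3$, from (6), (19), (21) and (23).*

### D. Vector meson dominance

Strict VMD means that below $s_*$ the whole spectrum, including the Landau term, is generated by the $\omega$ propagator with density-independent couplings [3,16]:

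$$
R_{\rm VMD}(s)=\frac{Z_0M^2}{s}\Big[D(s)-\frac1{M^2}\Big],\qquad
D(s)=\frac1{M^2+\Sigma(s)-s}=\int_0^\infty\frac{{\cal A}(t)\,dt}{t-s}.
\tag{24}
$$

The subtraction is the contact term of the current-field identity. At low density, matching the pole at $s=0$ to $L$ is the Thomson condition $\Sigma(0)=LM^2/Z_0$ used in [16]. We require only ${\cal A}\ge0$. The self-energy $\Sigma$ may have any energy and density dependence, and ${\cal A}$ may extend into the continuum.

*VMD is impossible if $X_2>0$.* Partial fractions give

$$
R_{\rm VMD}(s)=\frac{Z_0-Z_0M^2D(0)}{0-s}+Z_0M^2\int_0^\infty\frac{{\cal A}(t)\,dt}{t\,(t-s)} .
\tag{25}
$$

The pole has weight $Z_0-Z_0M^2D(0)$, and the second term has total weight $Z_0M^2D(0)$. Their sum is $Z_0$ at every density, which is a sum rule of Thomas-Reiche-Kuhn type. The weight above $s_*$ is non-negative, so

$$
n_0+L\le Z_0 .
\tag{26}
$$

By (6) this means $y\le y_0$, in contradiction with (19).

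The reason is simple. VMD can only redistribute the vacuum strength of the $\omega$, while the sum rules demand additional strength. The last column of Table III shows how much is missing.

*VMD is possible at low density if $\kappa>\kappa_c$.* Write $X_2=-x\rho_N$ with $x>0$, and choose $s_*=s_0-\varepsilon\rho_N$ with $0<\varepsilon<x/(Cy_0^2)$. Then (6) gives

$$
n_0=Z_0+O(\rho_N),\qquad n_1=O(\rho_N),\qquad n_2=(x-Cy_0^2\varepsilon)\,\rho_N+O(\rho_N^2).
$$

The variance $v$ is thus positive and of order $\rho_N$. Let $\nu$ consist of two peaks of weight $n_0/2$ at $\bar m^2\pm\sqrt v$. For small $\rho_N$ they lie in $(0,s_*)$, and all three sum rules are satisfied.

Now add a contribution of weight $r=C(s_0-s_*)$ at

$$
t=\frac{s_0+s_*}{2}+\frac{\delta C_2}{r}.
$$

Since $c_2>0$, this point lies above $s_*$. The added weight is $O(\rho_N)$ and can be spread around $t$ so that it stays below the perturbative continuum. Call the resulting measure $\tilde\nu$, and set ${\cal A}(s)\,ds=s\,d\tilde\nu(s)/(Z_0M^2)$. From (6),

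$$
\int d\tilde\nu=n_0+r=Z_0-L,\qquad \int s\,d\tilde\nu=M^2n_0+n_1+rt=Z_0M^2 .
\tag{27}
$$

The first equation says that the pole in (25) has exactly the weight $L$. The second says that $\int{\cal A}\,ds=1$. Hence (24) is a causal, canonically normalized propagator that satisfies the sum rules.

The critical value $\kappa_c$ is therefore sharp, and the sum rules cannot exclude VMD without information on the four-quark condensate. The example also obeys the relation found in [16], which here takes the form $r\,(t-s_0)=c_2\rho_N$ at first order. The missing information is supplied by Sec. III, where $\kappa$ was found to lie below $\kappa_c$.

## V. Summary and outlook

We have shown that the $\omega$-channel four-quark condensate does not factorize in nuclear matter at large $N_c$. Its density dependence is instead given by the form factor formula (15), which yields $\kappa$ close to zero. A very large $\kappa$ was suggested in [6,8] as an explanation for a dropping $\omega$ mass. That explanation is not available at leading order in $1/N_c$.

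On the hadronic side, the sign of one combination $X_2$ of the Landau term and the condensates controls the outcome. If it is positive, the threshold and the centroid rise for every spectral shape, and strict VMD fails for every self-energy. If it is negative, strict VMD can be realized at low density. With the large-$N_c$ input the centroid at normal density is at least 875 MeV. A peak that stays at or below the vacuum mass must then be accompanied by at least 60% of the vacuum $\omega$ strength at higher masses.

These results have three limitations.

First, the $1/N_c$ corrections to (15) have not been calculated. The entries of Table II are leading-order estimates with parameterized form factors, and not rigorous bounds for $N_c=3$.

Second, we have used the step-like continuum and the truncated operator product expansion of [6], and the numbers use condensates linear in the density. To reverse the sign of $X_2$, omitted terms would have to raise $c_3$ by 0.32 GeV³ in Set I or 0.21 GeV³ in Set II. The estimate of the twist-4 terms in [8] has the opposite sign, about $-0.05$ GeV³ in our normalization. The full coefficients of [8], which also include $\alpha_s$ corrections, give $\kappa_c\approx4.2$, in agreement with Set I.

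Third, the vacuum $\omega$ has been taken as narrow, as in [6,16] and as is exact at large $N_c$. A vacuum spectrum with centroid $M^2$ and variance $v_0$ would replace $X_2$ by $X_2-Z_0v_0$ in (6). The bounds of Sec. IV B then require $v_0<X_2/Z_0$, which is 0.03 to 0.05 GeV⁴ at $\rho_0$.

Equation (12) applies to any product of two color-singlet bilinears. It can therefore also be used for the four-quark operators in the $\rho$ meson and nucleon sum rules.

## Appendix: Fierz transformation and form factor integrals

The operator in (5) is [1,6]

$$
{\cal O}_4^V=\frac{81}{224}\,(\bar q\gamma_\mu\gamma_5\lambda^Aq)^2+\frac9{112}\,(\bar q\gamma_\mu\lambda^Aq)\big(\bar q\gamma^\mu\lambda^Aq+\bar s\gamma^\mu\lambda^As\big),
\tag{A1}
$$

with color matrices $\lambda^A$. We use the color and flavor identities

$$
\lambda^A_{ij}\lambda^A_{kl}=2\delta_{il}\delta_{kj}-\frac2{N_c}\delta_{ij}\delta_{kl},\qquad
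\delta_{ff'}\delta_{gg'}=\frac12\sum_\alpha(\tau_\alpha)_{fg'}(\tau_\alpha)_{gf'} .
$$

Under exchange of the second spinor indices, the Dirac structures transform as

$$
\left.\begin{aligned}&\gamma^\mu\otimes\gamma_\mu\\ &\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5\end{aligned}\right\}
\ \to\ \pm\,(1\otimes1-\gamma_5\otimes\gamma_5)-\frac12\big(\gamma^\mu\otimes\gamma_\mu+\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5\big).
$$

Including the sign from anticommuting the quark fields, we obtain

$$
\begin{aligned}
(\bar q\gamma_\mu\gamma_5\lambda^Aq)^2&=\sum_\alpha\Big[+S_\alpha^2+P_\alpha^2+\tfrac12(V_\alpha^2+A_\alpha^2)\Big]-\frac2{N_c}A_0^2,\\
(\bar q\gamma_\mu\lambda^Aq)^2&=\sum_\alpha\Big[-S_\alpha^2-P_\alpha^2+\tfrac12(V_\alpha^2+A_\alpha^2)\Big]-\frac2{N_c}V_0^2,
\end{aligned}
\tag{A2}
$$

where squares of currents are Lorentz contractions. The terms with an explicit $1/N_c$ are subleading. The strange-quark term of (A1) turns into products $(\bar q\Gamma s)(\bar s\Gamma q)$. These are subleading too, since strangeness-changing bilinears have matrix elements of at most $O(\sqrt{N_c})$ with a nucleon.

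The weights in (A1) give $9/32$ for $S^2+P^2$ and $99/448$ for $V^2+A^2$, whose ratio is $11/14$. This ratio comes from the tree-level Wilson coefficients and does not depend on $N_c$. The overall factor is a convention, chosen so that the factorized vacuum value is $\langle\bar qq\rangle^2$. For general $N_c$ it is $\frac14N_c^2/(N_c^2-1)$, which equals $9/32$ at $N_c=3$ and tends to $1/4$. This proves (9).

For the dipole form factors we need

$$
\int_0^\infty\frac{x^2\,dx}{(1+x^2)^4}=\int_0^\infty\frac{x^4\,dx}{(1+x^2)^4}=\frac\pi{32},\qquad
\int_0^\infty\frac{x^4\,dx}{(x^2+z^2)^2(1+x^2)^4}=\frac{\pi\,(5+z)}{32\,(1+z)^5}.
$$

The last integral follows by differentiating $\int_0^\infty x^4(x^2+z^2)^{-2}(x^2+b^2)^{-2}dx=\pi/[4(z+b)^3]$ twice with respect to $b^2$. With $z=M_\pi/\Lambda_A$, the integrals (14) become

$$
\begin{aligned}
I_S&=\frac{\sigma_N^2\Lambda_S^3}{64\pi m_q^2}, &
I_P&=\frac{9g_A^2M_\pi^4\Lambda_A}{256\pi m_q^2}\,\frac{5+z}{(1+z)^5}, &
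I_E&=\frac{9\Lambda_V^3}{64\pi},\\
I_M&=\frac{9\,G_M(0)^2\Lambda_V^5}{128\pi m_N^2}, &
I_T&=\frac{9g_A^2\Lambda_A^3}{32\pi}, &
I_L&\le\frac{9g_A^2M_\pi^3}{8\pi}.
\end{aligned}
\tag{A3}
$$

The bound on $I_L$ uses $G_A\le g_A$.
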